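\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\id}{\mathrm{id}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\title{Idempotent coefficient functions \\ of representations on $L^p$-spaces \\
and applications to Fig\`a-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a locally compact group $G$ and $p \in (1,\infty)$, let $\R_p(G)$ consist of the sets whose indicator function is a coefficient function of an isometric representation of $G$ on an $L^p$-space. By the Cohen--Host theorem, $\R_2(G)$ is the coset ring, and Runde left open whether this persists for $p \neq 2$. We show that $\R_p(G)$ depends on $p$ in every way that duality and interpolation permit. If $G$ is abelian and not almost connected, and if $J \subset (2,\infty)$ is an open, closed, or empty half-line, then there is a set that lies in $\R_p(G)$ exactly when $\max\{p,p'\} \in J$; its indicator function is a uniform limit of Fourier--Stieltjes transforms. In the same way, one can prescribe the exponents $p$ for which the ideal of a closed set has a bounded approximate identity in $A_p(G)$, and those for which a permutation of $\mathbb Z$ induces an automorphism of $A_p(\mathbb Z)$.
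\end{abstract}

\section*{Introduction}

The idempotent theorem of P.\ J.\ Cohen (\cite{Coh1}) and B.\ Host (\cite{Hos}) turns an analytic condition into an algebraic one. The indicator function $\chi_C$ of a subset of a locally compact group $G$ belongs to the Fourier--Stieltjes algebra $B(G)$ precisely when $C$ lies in the ring $\R(G)$ generated by the cosets of open subgroups.

In \cite{Run1}, V.\ Runde examined what remains of this theorem for representations on Banach spaces. He proved it for reflexive spaces if $G$ is almost connected, and for idempotents of norm one if the space or its dual is smooth. He also observed that it fails for free groups acting on suitably renormed Hilbert spaces. The case relevant to the Fig\`a-Talamanca--Herz algebras $A_p(G)$, that of isometric representations on $L^p$-spaces, was left open. The $p$-analog of $B(G)$ was introduced in \cite{Run2}, and the later work on its idempotents that we know of (\cite{AS}) again concerns those of norm one. Three results show what is at stake:
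\begin{itemize}
\item \textit{Approximate identities.} For amenable $G$, the closed ideals of $A(G)$ with a bounded approximate identity correspond to the closed sets in the coset ring of the discrete group $G_d$. One implication is known for all $A_p(G)$ (\cite{FKLS}), and Runde pointed out that an idempotent theorem for $L^p$-spaces would give the other.
\item \textit{Homomorphisms.} The homomorphisms between Fourier algebras of abelian groups come from piecewise affine maps (\cite{Coh2}; see \cite{IS} for amenable groups). The proof rests on the idempotent theorem.
\item \textit{Schur multipliers.} An idempotent Schur multiplier of $\mathcal B(\ell^2)$ is a finite signed sum of contractive ones (\cite{BGHJN}). This is the idempotent theorem without a group.
\end{itemize}

Let $\R_p(G)$ be the analog of $\R(G)$ for $L^p$-spaces, let $p'$ be the exponent dual to $p$, and set $p^\ast := \max\{p,p'\}$. For a subset $C$ of a discrete abelian group, standard arguments show that membership in $\R_p(G)$ depends only on $p^\ast$, persists when $p^\ast$ increases, and forces $\chi_C$ to be a uniform limit of functions in $B(G)$.

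Our main result, Theorem \ref{main}, says that there are no further restrictions on the exponents. For every locally compact abelian group that is not almost connected, and for every discrete group with an infinite abelian subgroup, \emph{each} half-line $J \subset (2,\infty)$ occurs: there is a set $C$, with $\chi_C$ in the uniform closure of $B(G)$, such that
\[
  C \in \R_p(G) \quad\Longleftrightarrow\quad p^\ast \in J .
\]
For $G = \mathbb Z$ and any $q > 2$, for instance,
\[
  \R(\mathbb Z) \subsetneq \bigcap_{p>2} \R_p(\mathbb Z)
  \qquad\text{and}\qquad
  \bigcup_{2 \le p<q} \R_p(\mathbb Z) \subsetneq \R_q(\mathbb Z) \subsetneq \bigcap_{p>q} \R_p(\mathbb Z),
\]
and the union of all $\R_p(\mathbb Z)$ still misses some idempotents of the uniform closure of $B(\mathbb Z)$. The bare failure of the Cohen--Host theorem is the easy part of this. The substance is that the idempotents determine $p^\ast$, so that no description of them that is independent of $p$ can take the place of the coset ring.

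The sets are assembled from subsets of finite vector spaces over $\F$. The difficulty is that the functions which naturally distinguish two exponents take the values $0$ and $1$ on only a part $S$ of the group. We overcome it with a lifting theorem (Theorem \ref{lift}). It replaces an \emph{arbitrary} set $S$ by an affine section of the set of matrices of rank one. The indicator function of such a section has bounded $A_p$-norm for each $p \neq 2$, and the characters of the larger group reveal almost nothing new about the points of $S$.

As applications, we show that the results of \cite{FKLS} and \cite{Coh2} fail for $A_p(G)$ in the same strong sense (Theorems \ref{bai} and \ref{auto}). For approximate identities, this happens on every infinite locally compact abelian group, the circle and the line included.

\section{Idempotents on finite vector spaces over $\F$}

A \emph{binary space} is a finite-dimensional vector space $V$ over $\F$; its characters are $\pm1$-valued and form the group $\hat V$. For a function $f$ on $V$, the norm $\|f\|_p$ and the coefficients $\hat f(\gamma) = \E(f\gamma)$ refer to the uniform probability, and $\|f\|_{\ell^p}$ refers to counting measure. For a complex measure $\tau$ on $V$, we set $\langle \tau,f\rangle := \sum_x \tau(x) f(x)$ and $\hat\tau(\gamma) := \langle\tau,\gamma\rangle$. We write $\|\tau\|_{\PM_p}$ for the norm of convolution by $\tau$ on $\ell^p(V)$.

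The unit ball of $A_p(V)$ is the convex hull of the convolutions of unit vectors of $\ell^p(V)$ and $\ell^{p'}(V)$, and the dual norm is $\|\cdot\|_{\PM_p}$. Each function in this ball is thus a coefficient function, for unit vectors, of a finite multiple of the regular representation on $\ell^p(V)$. We use the following standard facts freely (see \cite{Her1}). The norm of $A_p(V)$ is submultiplicative, depends only on $p^\ast$, and decreases as $p^\ast$ increases. Moreover,
\[
  \|f\|_{A_2} = \sum_\gamma |\hat f(\gamma)|, \qquad \|\tau\|_{\PM_2} = \|\hat\tau\|_\infty, \qquad \|f\|_{A_p} \le \|f\|_{\ell^p},
\]
and the product of a character with the indicator function of a coset has norm $1$. As in \cite{Run2}, a \emph{$QSL_p$-space} is a quotient of a subspace of an $L^p$-space.

\begin{lemma} \label{fact}
Let $p \in (1,\infty)$, and let $f$ be a function on a binary space $V$.
\begin{items}
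\item If $f(x+y) = \langle u_x, v_y\rangle$ for all $x,y \in V$, where the $u_x$ lie in a $QSL_p$-space and the $v_y$ in its dual, then $\|f\|_{A_p} \le \max \|u_x\| \max \|v_y\|$.
\item If $\alpha$ is an affine map from a binary space $W$ to $V$, and $\nu$ is a measure on $W$, then $\|f\circ\alpha\|_{A_p} \le \|f\|_{A_p}$ and $\|\alpha_\ast\nu\|_{\PM_p} \le \|\nu\|_{\PM_p}$.
\end{items}
\end{lemma}

\begin{proof}
An operator on $\ell^p(V)$ keeps its norm on $\ell^p(V,X)$ if $X$ is an $L^p$-space, by Fubini's theorem, and this bound passes to subspaces and quotients of $X$. Hence, (i) follows from H\"older's inequality and
\[
  \langle\tau,f\rangle = \frac{1}{|V|}\sum_y \Big\langle \sum_x \tau(x+y)u_x, v_y \Big\rangle .
\]
For (ii), write $f$ as a coefficient function, and apply (i) to $f(\alpha(x+y)) = f(\alpha(x)+\alpha(y)+\alpha(0))$. The second inequality is dual to the first.
\end{proof}

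The goal of this section is the following finite form of our main result. It is essential that $K$ in part (i) stays bounded as $p$ approaches $q$.

\begin{theorem} \label{finite}
\begin{items}
\item Let $2<p_0<p_1<\infty$. Then there is $K>0$ such that, for $p_0 \le p<q\le p_1$ and $M>0$, some subset $C$ of a binary space satisfies
\[
  \|\chi_C\|_{A_q} \le K \qquad\text{and}\qquad \|\chi_C\|_{A_p} \ge M .
\]
\item There is $K>0$ such that, for $p>2$ and $M>0$, some subset $C$ of a binary space and some function $f$ on that space satisfy
\[
  \|f\|_{A_4} \le K, \qquad \|f-\chi_C\|_\infty \le 1/M, \qquad\text{and}\qquad \|\chi_C\|_{A_p} \ge M .
\]
\end{items}
\end{theorem}

\subsection{Lifting to matrices of rank one}

\begin{definition}
A \emph{rank one section} is the set of all matrices of rank one in an affine subspace of a space of finite matrices over $\F$.
\end{definition}

\begin{proposition} \label{rank}
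For each $p>2$, there is $\kappa_p<\infty$ such that $\|\chi_S\|_{A_p}\le\kappa_p$ for every rank one section $S$.
\end{proposition}

\begin{proof}
It suffices to treat the set $S$ of all matrices of rank one of a given size. Let $a_d := \prod_{i=1}^d(1-2^{-i})$, so that $a_d \geq \frac14$. For a matrix $x$ of rank $k$, let $f_d(x)$ be the probability that the $d\times d$ matrix $PxQ$ is invertible, where $P$ and $Q$ are independent and uniformly distributed. By Lemma \ref{fact}(ii),
\[
  \|f_d\|_{A_p} \le \|\chi_{GL_d(\F)}\|_{\ell^p} \le 2^{d^2/p}.
\]
If $d>k$, then $f_d(x)=0$. If $d\le k$, then $xQ$ is injective with probability $a_k/a_{k-d}$, and $P$ is then injective on its range with probability $a_d$; thus $f_d(x) = a_da_k/a_{k-d}$. The Gaussian binomial theorem with base $\frac12$ gives
\[
  \sum_{j=0}^n \frac{(-1)^j 2^{-j(j-1)/2}}{a_j a_{n-j}} = 0 \qquad (n \ge 1).
\]
Taking $n=k-1$ for $k \geq 2$, and checking $k=0,1$ directly, we obtain
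\[
  \chi_S = 2\sum_{d\ge1} \frac{(-1)^{d-1}2^{-(d-1)(d-2)/2}}{a_{d-1}a_d}\, f_d .
\]
So $\kappa_p := 32\sum_d 2^{d^2/p-(d-1)(d-2)/2}$ will do; it is finite because $p>2$.
\end{proof}

\begin{theorem} \label{lift}
Let $S$ be a non-empty subset of a binary space $V$, and let $\epsilon>0$. Then there are a space of matrices $\tilde V$, a rank one section $\tilde S\subset\tilde V$, a linear map $\Theta \colon \tilde V\to V$ with $\Theta(\tilde S)=S$, and, for each affine subspace $A\subset S$, a random affine map $j_A \colon A\to\tilde S$ with $\Theta\circ j_A=\id_A$, such that the following holds. For each character $\xi$ of $\tilde V$, there is a function $f_\xi$ on $V$ with $\|f_\xi\|_{A_2}\le1$ and
\[
  |\E\,\xi(j_A(a)) - f_\xi(a)| \le \epsilon
\]
for all affine subspaces $A\subset S$ and all $a\in A$.
\end{theorem}

\begin{proof}
Let $n := \dim V$, and let $m$ be large. Set
\[
  U := V\oplus\F^m, \qquad Z := (V\setminus S)\times\F^m, \qquad W := \prod_{z\in Z}U^\ast, \qquad
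  \tilde V := (\F\oplus U)\otimes(\F\oplus W),
\]
and
\[
  \tilde S := \{ (1,u)\otimes(1,w) : \text{$w_z(u+z)=1$ for all $z\in Z$} \}.
\]
The tensor $(1,u)\otimes(1,w)$ has the components $1$, $u$, $w$, and $u\otimes w$, and $w_z(u+z)$ is linear in these. Hence, $\tilde S$ is a rank one section. Let $\Theta$ pick out the $V$-part of the component in $U$. The conditions on $w$ can be met if and only if $u\notin Z$, so that $\Theta(\tilde S)=S$.

Given $A$, choose an affine map $\beta \colon V\to\F^m$ uniformly at random. The graph $A_\beta$ of $\beta|_A$ is an affine subspace of $U$ that misses $Z$. Given $\beta$, choose the $w_z$ independently and uniformly among the functionals that equal $1$ on $A_\beta+z$. Define
\[
  j_A(a) := (1,a,\beta(a))\otimes(1,w) \qquad (a \in A).
\]

Fix a character $\xi$. There are affine maps $\lambda \colon U\to\F$ and $L_z \colon U\to U$ with
\[
  \xi((1,u)\otimes(1,w)) = (-1)^{\lambda(u)+\sum_z w_z(L_zu)} .
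\]
Let $X_z^+ := \{u : L_zu=0\}$ and $X_z^- := \{u : L_zu=u+z\}$, and set
\[
  F(u) := (-1)^{\lambda(u)} \prod_{z\in Z} \big(\chi_{X_z^+}(u)-\chi_{X_z^-}(u)\big) \qquad (u\in U\setminus Z).
\]

We first compare $\xi(j_A(a))$ with $F$. Fix $a\in A$, and condition on $u=(a,\beta(a))$. The linear part of $\beta$ is still uniformly distributed, so any given non-zero vector lies in $D := A_\beta-A_\beta$ with probability at most $2^{-m}$. Given $\beta$, the mean of $\xi(j_A(a))$ over $w$ is
\[
  (-1)^{\lambda(u)} \prod_{z \in Z} \big(\chi_D(L_zu)-\chi_D(L_zu+u+z)\big).
\]
As $u+z\notin D$, this equals $F(u)$ if $L_zu\in\{0,u+z\}$ for all $z$. If $L_zu\notin\{0,u+z\}$ for some $z$, then $F(u)=0$, and the factor belonging to that $z$ vanishes with probability at least $1-2^{1-m}$. Therefore,
\begin{equation} \label{lift1}
  \Big| \E\,\xi(j_A(a)) - 2^{-m}\sum_{b\in\F^m}F(a,b) \Big| \le 2^{1-m}.
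\end{equation}

Next, we simplify $F$. Each of $X_z^+$ and $X_z^-$ is empty or an affine subspace. Their direction spaces are eigenspaces of the linear part of $L_z$ for different eigenvalues, so one of the two sets has at most $2^{(n+m)/2}$ points. Call it $Y_z$, call the other one $X_z$, and let $\sigma_z=\pm1$ be the sign attached to $X_z$. Note that $X_z\cap Y_z\subset\{z\}$. By counting dimensions, we find $Z_0\subset Z$ with $|Z_0|\le n+m+1$ and
\[
  X := \bigcap_{z\in Z}X_z = \bigcap_{z\in Z_0}X_z .
\]
Set $F' := (-1)^\lambda\chi_X\prod_z\sigma_z$. If $u\in X\setminus Z$, then $F(u)=F'(u)$. If $u\notin X \cup Z$ lies in no $Y_z$ with $z\in Z_0$, then $F(u)=0=F'(u)$. Thus $F$ and $F'$ differ at no more than $(n+m+1)2^{(n+m)/2}$ points of $U\setminus Z$.

Each $F'(\cdot,b)$ is zero or, up to sign, a character times the indicator function of a coset. Hence, $f_\xi := 2^{-m}\sum_bF'(\cdot,b)$ has norm at most $1$ in $A_2(V)$. By (\ref{lift1}),
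\[
  |\E\,\xi(j_A(a))-f_\xi(a)| \le 2^{1-m}+2(n+m+1)2^{(n-m)/2},
\]
which is at most $\epsilon$ for large $m$.
\end{proof}

\begin{remark}
The functional $w_z$ certifies that $u \neq z$. Certificates that can be checked by linear queries and disclose little else come from cryptography (\cite{BBCGI}). D.\ Gavinsky (\cite{Gav}) and H.\ Wang and P.\ Wu (\cite{WW}) used linearly checkable certificates, in a different construction, to turn partial communication problems into total ones. The matrices of rank one are a known example in communication complexity (see \cite{GHR}).
\end{remark}

\begin{corollary} \label{lower}
Let $2<p<r<\infty$, and define $\theta\in(0,1)$ by $\frac1p=\frac\theta2+\frac{1-\theta}r$. Let $S_+$ and $S_-$ be disjoint subsets of a binary space $V$, and let $\delta>0$. Suppose that $\tau_\pm$ is a convex combination of measures $\alpha_\ast\nu$, where $\alpha$ is an affine map from a binary space into $S_\pm$, and $\nu$ has total mass $1$ and $\|\nu\|_{\PM_r}\le2$. Suppose also that $\|\hat\tau_+-\hat\tau_-\|_\infty\le\delta$. Then there are a rank one section $\tilde S$ and a linear map $\Theta$ with $\Theta(\tilde S)=S_+\cup S_-$ such that $C := \tilde S\cap\Theta^{-1}(S_+)$ satisfies
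\[
  \|\chi_C\|_{A_p} \ge \tfrac14(2\delta)^{-\theta}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{lift} to $S_+\cup S_-$. Replace each $\alpha_\ast\nu$ by $\E (j_A\circ\alpha)_\ast\nu$, where $A$ is the range of $\alpha$. This yields measures $\tilde\tau_\pm$ of mass $1$ on $\tilde S\cap\Theta^{-1}(S_\pm)$. Their difference $\tilde\tau$ satisfies $\langle\tilde\tau,\chi_C\rangle=1$ and, by Lemma \ref{fact}(ii), $\|\tilde\tau\|_{\PM_r}\le4$. For every character $\xi$, we have
\[
  |\langle\tilde\tau,\xi\rangle| \le |\langle\tau_+-\tau_-,f_\xi\rangle| + 2\epsilon\max\|\nu\|_{\ell^1} \le 2\delta
\]
if $\epsilon$ was chosen small enough. The Riesz--Thorin theorem gives $\|\tilde\tau\|_{\PM_p}\le4(2\delta)^\theta$.
\end{proof}

\subsection{Two families of convolution operators}

We need the sharp convexity and smoothness inequalities (see \cite{BCL}):
\begin{equation} \label{bcl}
  \Big\|\frac{f+g}2\Big\|_t^2+(t-1)\Big\|\frac{f-g}2\Big\|_t^2 \le \frac{\|f\|_t^2+\|g\|_t^2}2 \qquad (1<t\le2),
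\end{equation}
with the reverse inequality for $t\ge2$. Let $r \geq 2$, let $a$ be a scalar, and let $\E g=0$. Then the function $s\mapsto\|a+sg\|_r^2-(r-1)s^2\|g\|_r^2$ is concave on $\mathbb R$ and has derivative $0$ at $0$. Hence,
\begin{equation} \label{smooth}
  \|a+g\|_r^2 \le |a|^2+(r-1)\|g\|_r^2 .
\end{equation}

The next lemma is a form of M.\ Talagrand's selection theorem (\cite{Tal}), which extends J.\ Bourgain's solution of the $\Lambda(p)$ problem (\cite{Bou}). We prove it because we need to control the constant. A greedy proof of Bourgain's theorem is given in \cite{BIK}.

\begin{lemma} \label{select}
Fix $t\in(1,2]$ and $\epsilon\in(0,1)$. Let $H$ be a binary space with $N$ elements, and let $B>0$ and $\delta \in (0,1)$ satisfy $\delta B\le N^{-2\epsilon}$. Let $\Lambda\subset\hat H$ contain each character independently with probability $\delta$. Then, with probability tending to $1$ as $N\to\infty$,
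\[
  \sum_{\gamma\in\Lambda}\hat g(\gamma)^2 \le \frac{50}{\epsilon(t-1)}
\]
for all $g$ in the set $\mathcal G$ of real functions with $\|g\|_t\le1$ and $\|g\|_2^2\le B$.
\end{lemma}

\begin{proof}
Consider conditions of the form $|\hat f(\gamma)-b|\le1/N$ with $\gamma\in\hat H$ and $b\in N^{-1}\mathbb Z\cap[-1,1]$. For each list of $i$ such conditions that can be met in $\mathcal G$, take the solution in $\mathcal G$ of least $L^t$-norm. These solutions form a set $\mathcal G_i$, with at most $N^{3i}$ elements if $N\ge3$.

Given $g\in\mathcal G$, start with the empty list and $g_0=0$. If $g_i\in\mathcal G_i$ has been found, choose $\gamma$ at which $e_i := \|\hat g-\hat g_i\|_\infty$ is attained. Append a condition at $\gamma$ that $g$ satisfies, and let $g_{i+1}$ be the new least solution. Then $e_i\le\|g_{i+1}-g_i\|_t+2/N$. Since $\frac12(g_i+g_{i+1})$ satisfies the first $i$ conditions, (\ref{bcl}) yields
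\[
  \|g_{i+1}-g_i\|_t^2\le\frac2{t-1}\big(\|g_{i+1}\|_t^2-\|g_i\|_t^2\big),
  \qquad\text{so that}\qquad
  \sum_{i<N}e_i^2\le\frac4{t-1}+\frac8N .
\]

Let $L := \lceil4/\epsilon\rceil$. For $i \geq 1$ and $f\in\mathcal G_i$, at most $BN^\epsilon i$ characters satisfy $\hat f(\gamma)^2>N^{-\epsilon}/i$. The probability that $\Lambda$ contains $Li$ or more of them is at most $(eN^{-\epsilon}/L)^{Li}\le N^{-4i}$. Outside an event of probability at most $\sum_{i\ge1}N^{-i}$, this happens for no $i$ and no $f$. In that case, for each $g \in \mathcal G$, the $(Li)$-th largest of the numbers $|\hat g(\gamma)|$ with $\gamma\in\Lambda$ is at most $e_i+(N^{-\epsilon}/i)^{1/2}$, and the largest is at most $e_0$. Consequently,
\[
  \sum_{\gamma\in\Lambda}\hat g(\gamma)^2 \le 2L\Big(\frac4{t-1}+\frac8N+N^{-\epsilon}(1+\log N)\Big) \le \frac{50}{\epsilon(t-1)}
\]
for large $N$.
\end{proof}

\begin{definition}
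Let $c \in (0,1)$. A \emph{cell of bias $c$} consists of a binary space $H$, a set $\Lambda\subset\hat H\setminus\{1\}$ of size $n \geq 1$ with $(1+c)n/2\in\mathbb Z$, signs $(\omega_\gamma)_{\gamma\in\Lambda}$, and measures $\nu_+,\nu_-$ on $H$ of total mass $1$ such that $\hat\nu_\pm(\gamma)=\pm c\,\omega_\gamma$ for $\gamma\in\Lambda$. We write
\[
  \phi := \frac1n\sum_{\gamma\in\Lambda}\omega_\gamma\gamma .
\]
\end{definition}

Thus $\langle\nu_\pm,\phi\rangle=\pm c$. We want cells in which $\phi$ is nevertheless small, while $\nu_\pm$ acts almost contractively on $L^r$.

\begin{lemma} \label{cell1}
Let $2<p_0<p_1<\infty$. Then there is $c \in (0,1)$ such that, for $p_0\le r<q\le p_1$ and $\epsilon>0$, there is a cell of bias $c$ with $\|\phi\|_{\ell^q}\le\epsilon$ and $\|\nu_\pm\|_{\PM_r}\le1$, in which $\hat\nu_\pm$ vanishes outside $\Lambda\cup\{1\}$.
\end{lemma}

\begin{proof}
Choose $r<r_1<s<q$, and set $\delta := N^{2/s-1}$ and $\epsilon_0 := \frac13(1-2/p_0)$. We apply Lemma \ref{select} twice to the same random set $\Lambda$. First, take the parameters $t=r'$ and $\epsilon_0$, with $B=N^{\epsilon_0}$; the resulting bound is at most $50p_1/\epsilon_0$. Secondly, take $t=r_1'$ and $\frac1{r_1}-\frac1s$, with $B=N^{1-2/r_1}$; here $\mathcal G$ is the whole real unit ball of $L^{r_1'}$. For large $N$, we obtain a set $\Lambda$ with both bounds. Passing to a subset, we may suppose that $1\notin\Lambda$, and that $n=|\Lambda|$ is a power of $2$ with $n\ge N^{2/s}/8$.

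Let $g$ be real with $\|g\|_{r'}\le1$, and split it according to whether $|g|\le N^{\epsilon_0/2}$ or not. The first bound applies to the first part. As $r_1'<r'$, the $L^{r_1'}$-norm of the second part tends to $0$ uniformly in $g$ as $N\to\infty$, and we apply the second bound to it. For large $N$, we thus have
\[
  \|\hat g\|_{\ell^2(\Lambda)}\le K_1 := (50p_1/\epsilon_0)^{1/2}+1 .
\]
By duality, $\|f\|_r\le K_1\|f\|_2$ for real $f$ in the span of $\Lambda$. By Minkowski's inequality in $L^{r/2}$, the same holds for complex $f$.

Let $c<1$ be a power of $\frac12$ with $p_1c^2K_1^2\le1$. It depends only on $p_0$ and $p_1$, and $(1+c)n/2$ is an integer for large $N$. By Khintchine's inequality, there are signs $\omega_\gamma$ with $\|\phi\|_{\ell^q}\le N^{1/q}(q/n)^{1/2}$, which tends to $0$ because $s<q$. Let $\nu_\pm$ have the density $1\pm cn\phi$ with respect to the uniform probability. By (\ref{smooth}),
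\[
  \|\nu_\pm\ast f\|_r^2 \le |\E f|^2+(r-1)c^2K_1^2\sum_{\gamma\in\Lambda}|\hat f(\gamma)|^2 \le \|f\|_2^2 \le \|f\|_r^2 . \qedhere
\]
\end{proof}

In the second family, the bias does not deteriorate as $r$ grows.

\begin{lemma} \label{cell2}
For every even integer $r\ge4$ and every $\epsilon>0$, there is a cell of bias $\frac12$ with $\|\phi\|_\infty\le\epsilon$ and $\|\nu_\pm\|_{\PM_r}\le(1+\epsilon)^2$.
\end{lemma}

\begin{proof}
On the cube $\{\pm1\}^n$, let $\Pi_k$ be the projection onto the characters of degree $k$, and let $T_z := \sum_kz^k\Pi_k$. We claim that, for $s\ge2$ and $\rho\in[0,1)$, the operator $T_\rho$ can be approximated in the operator norm of $L^s$, uniformly in $n$, by finite real linear combinations of the $\Pi_k$.

For $n=1$, the operator $T_z$ is a contraction on $L^s$ if $z=1$ and, by (\ref{smooth}), if $|z|\le(s-1)^{-1/2}$. It is therefore a contraction for all $z$ in the convex hull of these points, and by Fubini's theorem this holds for every $n$. On the interior of that hull, which contains $[0,1)$, the map $z\mapsto(T_z)_n$ is thus holomorphic with values in the $\ell^\infty$-sum over $n$ of the operator algebras. Its values near $0$ lie in the closed span of its Taylor coefficients $(\Pi_k)_n$. By the identity theorem, all its values do. Taking real parts proves the claim.

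In particular, there is $R=\sum_{k\le L}b_k\Pi_k$, with real $b_k$ and $L \geq 1$, that has norm at most $1+\epsilon$ on $L^r$ for all $n$. As $\Pi_0$ and $\Pi_1$ are uniformly bounded, we can arrange that $b_0=1$ and $b_1=\frac12$.

Let $D$ be a large integer, independent of $n$, and let $n$ be a multiple of $4$. In a binary space $H$ with $(n+1)^D<|H|\le2(n+1)^D$, choose characters $\gamma_1,\dots,\gamma_n$ successively so that any $D$ of them are independent, and let $\Lambda$ consist of these. For a function $u$ on the cube, set $u^\flat := u(\gamma_1,\dots,\gamma_n)$. Then $\E u^\flat=\E u$ whenever $u$ has degree at most $D$. We show that, for suitable $D$,
\begin{equation} \label{flat}
  \|u^\flat\|_{r'} \le (1+\epsilon)\|u\|_{r'} \qquad (\text{$u$ real and of degree at most $L$}).
\end{equation}

Suppose that $\|u\|_{r'}=1$; then $\|u\|_2\le(r-1)^{L/2}$ by Bonami's inequality (\cite{Bon}). Let $g_0$ be the real $(r-1)$-th root of $u$, and let $s := 2(r-1)$. Then $\|g_0\|_r=1$ and $\|g_0\|_s^s=\|u\|_2^2$. If $y$ and $y'$ are $\rho$-correlated uniform points of the cube, then
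\[
  \|g_0-T_\rho g_0\|_s^s \le \E|g_0(y)-g_0(y')|^s \le 2^s\,\E|u(y)-u(y')|^2 \le 2^{s+1}(1-\rho^L)\|u\|_2^2 .
\]
By the claim, $g_0$ can thus be approximated in $L^s$, to any prescribed accuracy, by a real $g$ whose degree is bounded independently of $u$ and $n$. By H\"older's inequality, we can achieve that $\|g\|_r^{r-1}+\|u-g^{r-1}\|_2\le1+\epsilon$. Both norms here are given by means of polynomials of bounded degree, so they are unchanged by $\flat$ if $D$ is large. Now (\ref{flat}) follows from
\[
  \|u^\flat\|_{r'} \le \|g^\flat\|_r^{r-1}+\|(u-g^{r-1})^\flat\|_2 .
\]

We may suppose that $D\ge rL$. Since $\log|H|=o(n)$, Hoeffding's inequality provides, for large $n$, signs with $\|\phi\|_\infty\le\epsilon$. Define
\[
  \hat\nu_\pm\Big(\prod_{\gamma\in Y}\gamma\Big) := b_{|Y|}\prod_{\gamma\in Y}(\pm\omega_\gamma) \qquad (Y\subset\Lambda,\ |Y|\le L),
\]
and let $\hat\nu_\pm$ vanish elsewhere. Let $f$ be a real function on $H$. By (\ref{flat}) and the Hahn--Banach theorem, there is a real $f'$ on the cube with $\|f'\|_r\le(1+\epsilon)\|f\|_r$ and $\E(f'u)=\E(fu^\flat)$ for all $u$ of degree at most $L$. Then $\nu_\pm\ast f=v^\flat$, where $v$ is a translate of $Rf'$. As $r$ is even, $\|v^\flat\|_r=\|v\|_r\le(1+\epsilon)^2\|f\|_r$. This completes the proof, because a real operator has the same norm on real and on complex $L^r$.
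\end{proof}

\begin{remark}
The use of the holomorphy of $T_z$ is in the spirit of \cite{Pis1}. Inequality (\ref{flat}) is akin to the results on bounded independence in \cite{Kan}.
\end{remark}

\subsection{The construction}

\begin{proof}[Proof of Theorem \emph{\ref{finite}}]
(i): Choose $r\in(p,q)$ and a large integer $l$, and set $m := l^22^l$. We use two auxiliary $\pm1$-valued functions. The first is $h(i',i'') := (-1)^{i'\cdot i''}$ on $I := \F^l\times\F^l$; it satisfies $|\hat h|\equiv2^{-l}$. The second is the majority function $g$ on $\F^3$; it satisfies $\E g=0$, $|\hat g|\le\frac12$, and $\|g\|_{A_2}=2$. Take a cell from Lemma \ref{cell1} with $\|\phi\|_{\ell^q}\le|I|^{-1/q}$. The function $(x,i) \mapsto h(i)\phi(x)$ then has norm at most $1$ in $\ell^q(H\times I)$, and hence in $A_q(H\times I)$. On
\[
  V := (H\times I)^m\times(\F^3)^{2mn},
\]
with coordinates $(x_j,i_j)$ and $z_t$, define
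\[
  \psi := \frac1{mn}\sum_{t=1}^{2mn}g(z_t)-\frac1m\sum_{j=1}^mh(i_j)\phi(x_j).
\]
Then $\|\psi\|_{A_q}\le5$. For $\sigma=\pm1$, let $S_\sigma := \{\psi=\sigma c\}$.

We construct a random affine map $\alpha \colon H^m\to S_\sigma$. Fix signs $(d_\gamma)_{\gamma\in\Lambda}$ with mean $c$. Choose the following independently and uniformly:
\begin{itemize}
\item elements $i_1,\dots,i_m$ of $I$;
\item points $z_t^+\in g^{-1}(1)$ and $z_t^-\in g^{-1}(-1)$ for each $t$;
\item a bijective labeling of the indices $t$ by the triples $(j,\gamma,k)\in\{1,\dots,m\}\times\Lambda\times\{0,1\}$. We call $j$ the \emph{slot} of $t$.
\end{itemize}
For $x\in H^m$, set
\[
  y_t(x) := \begin{cases} h(i_j)\,\omega_\gamma\,\gamma(x_j), & \text{if $t$ has the label $(j,\gamma,0)$}, \\ \sigma d_\gamma, & \text{if $t$ has the label $(j,\gamma,1)$}. \end{cases}
\]
Let $\alpha(x)$ have the coordinates $(x_j,i_j)$ and $z_t=z_t^{y_t(x)}$. Each $y_t$ is a character up to sign, so $\alpha$ is affine. Moreover,
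\[
  \psi(\alpha(x)) = \frac1m\sum_j\big(h(i_j)\phi(x_j)+\sigma c\big)-\frac1m\sum_jh(i_j)\phi(x_j) = \sigma c .
\]
The measure $\nu := \bigotimes_j\nu_{-\sigma h(i_j)}$ on $H^m$ has mass $1$, and $\|\nu\|_{\PM_r}\le1$ by Fubini's theorem. Set $\tau_\sigma := \E\,\alpha_\ast\nu$. We claim that
\begin{equation} \label{small}
  |\hat\tau_\sigma(\xi)| \le 2^{1-l} \qquad (\xi\in\hat V\setminus\{1\}).
\end{equation}

Let $\xi$ have the components $(\xi_j,\eta_j)$ and $\zeta_t$, and let $Y := \{t : \zeta_t\neq1\}$. For $t\in Y$ and $y=\pm1$, the mean of $\zeta_t(z_t^y)$ is $y\hat g(\zeta_t)$. Hence,
\[
  |\hat\tau_\sigma(\xi)| \le 2^{-|Y|}\,\Big|\E\prod_{j=1}^mD_j\Big| ,
\]
where the mean is over the labeling and, with $Y_j$ denoting the set of those $t\in Y$ that have slot $j$,
\[
  D_j := \frac1{|I|}\sum_{i_j\in I}\eta_j(i_j)\int_H \xi_j\prod_{t\in Y_j}y_t \; d\nu_{-\sigma h(i_j)} .
\]
Each integral is a Fourier coefficient of $\nu_\pm$ up to sign, so $|D_j|\le1$. This proves (\ref{small}) if $|Y|\ge l$. For $|Y|<l$, there are two cases.

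Suppose that some $(\xi_j,\eta_j)$ is non-trivial. With probability at least $1-l/m$, the set $Y_j$ is empty. Then $D_j=0$ if $\xi_j\notin\Lambda$, and $|D_j|=c|\hat h(\eta_j)|\le2^{-l}$ if $\xi_j\in\Lambda$. This gives the bound $2^{-l}+l/m\le2^{1-l}$.

Suppose that all $(\xi_j,\eta_j)$ are trivial, so that $Y\neq\emptyset$. With probability at least $1-l^2/m$, the elements of $Y$ have distinct slots. Given such slots, the remaining parts $(\gamma,k)$ of their labels are independent and uniformly distributed. If $t\in Y$ has the label $(j,\gamma,k)$, then $D_j=-\sigma c$ for $k=0$ and $D_j=\sigma d_\gamma$ for $k=1$. So the $D_j$ of the occupied slots are independent with mean $0$, and the other $D_j$ equal $1$. This gives the bound $l^2/m=2^{-l}$, and (\ref{small}) is proved.

Corollary \ref{lower} now applies with $\delta=2^{2-l}$. For large $l$, it yields a set $C$ with $\|\chi_C\|_{A_p}\ge M$. On the other hand,
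\[
  \chi_C = \tfrac12\,\chi_{\tilde S}\cdot\big(1+c^{-1}\,\psi\circ\Theta\big).
\]
By Proposition \ref{rank}, $\|\chi_C\|_{A_q}\le\frac12\kappa_{p_0}(1+5/c)$, and this bound depends only on $p_0$ and $p_1$.

(ii): Choose an even integer $r>p$, and let $l$ and $m$ be as before. Take a cell from Lemma \ref{cell2}, with $\epsilon<\min\{\frac12,\frac1M\}$ so small that $(1+\epsilon)^{2m}\le2$. Repeat the construction with $c=\frac12$ and $h\equiv1$, and omit the coordinates $(x_j,i_j)$. That is, let
\[
  V := (\F^3)^{2mn}, \qquad \psi := \frac1{mn}\sum_tg(z_t), \qquad S_\sigma := \{|\psi-\sigma/2|\le\epsilon\}.
\]
As $\psi(\alpha(x))=\frac\sigma2+\frac1m\sum_j\phi(x_j)$, the map $\alpha$ takes its values in $S_\sigma$. Now $\|\nu\|_{\PM_r}\le2$ and $|\prod_jD_j|\le2$, and the first of the two cases above does not occur. So (\ref{small}) still holds, and Corollary \ref{lower} yields $\|\chi_C\|_{A_p}\ge M$ for large $l$. The function $f := \chi_{\tilde S}\cdot(\frac12+\psi\circ\Theta)$ satisfies $\|f-\chi_C\|_\infty\le\epsilon$. Since $\|\psi\|_{A_2}\le4$, it also satisfies $\|f\|_{A_4}\le5\kappa_4$.
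\end{proof}

\section{Idempotents for representations on $L^p$-spaces}

Representations are assumed to be strongly continuous. For $A_p(G)$, we follow the conventions of \cite{Run1}: its elements are the sums $\sum_i \xi_i\ast\check\eta_i$ with $\sum_i\|\xi_i\|_{L^p}\|\eta_i\|_{L^{p'}}<\infty$, where $\check\eta(x)=\eta(x^{-1})$. We use \cite[Proposition 2.3]{Run1} several times:
\begin{enumerate}
\item[(U)] The pointwise limit of a bounded net in $A_p(G)$ is a coefficient function of an isometric representation of $G_d$ on an $L^{p'}$-space.
\end{enumerate}

\begin{definition}
For a locally compact group $G$ and $p\in(1,\infty)$, let $\R_p(G)$ be the collection of those $C\subset G$ for which $\chi_C$ is a coefficient function of an isometric representation of $G$ on an $L^p$-space. A \emph{half-line} is a set $(q,\infty)$ with $q\ge2$, a set $[q,\infty)$ with $q>2$, or the empty set.
\end{definition}

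We first record the restrictions mentioned in the introduction. Let $\Gamma$ be a discrete abelian group. A function $f$ on $\Gamma$ is a coefficient function of an isometric representation on an $L^p$-space if and only if, for some $K$,
\begin{equation} \label{dual}
  |\langle\tau,f\rangle| \le K\|\tau\|_{\PM_p} \qquad (\text{$\tau$ finitely supported}).
\end{equation}
One direction is transference (\cite{CW}), and the other follows from the bipolar theorem and (U). The norm $\|\tau\|_{\PM_p}$ is an increasing function of $p^\ast$. Hence, for each $C\notin\R(\Gamma)$, there is a half-line $J$ such that $C\in\R_p(\Gamma)$ if and only if $p^\ast\in J$.

Furthermore, (\ref{dual}) and the Riesz--Thorin theorem give $|\langle\tau,f\rangle|\le\epsilon\|\tau\|_{\ell^1}+K_\epsilon\|\hat\tau\|_\infty$ for each $\epsilon>0$. By the Hahn--Banach theorem, $f$ is then within $\epsilon$ of $B(\Gamma)$ in the uniform norm (compare \cite{Pis2}).

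Our main theorem is the converse:

\begin{theorem} \label{main}
Let $G$ be a locally compact group with an open subgroup that has an infinite, discrete, abelian quotient, and let $J$ be a half-line. Then there is $C\subset G$ such that $\chi_C$ lies in the uniform closure of $B(G)$ and the following are equivalent for $p\in(1,\infty)$:
\begin{items}
\item $p^\ast\in J$;
\item $C\in\R_p(G)$;
\item $\chi_C$ is a coefficient function of a uniformly bounded representation of $G$ on a $QSL_p$-space.
\end{items}
\end{theorem}

To prove it, we must move subsets of binary spaces into groups that may have no elements of order two. We do so with sums of independent elements, a device that goes back to N.\ Th.\ Varopoulos (\cite{Var}).

\begin{definition}
Let $(V_k)_{k=1}^\infty$ be binary spaces. A \emph{grid} for them in an abelian group is a family of elements $g_k$, $g_{k,x}$, $g'_{k,x}$, with $k\in\mathbb N$ and $x\in V_k$, such that distinct finite subfamilies have distinct sums.
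\end{definition}

Every infinite subset of an abelian group contains a grid, since only finitely many elements have to be avoided at each step of an inductive choice.

\begin{proposition} \label{transfer}
For each $p\in(1,\infty)\setminus\{2\}$, there is $K_p$ with the following property. Given a grid in an abelian group $\Gamma$, functions $f_k$ with $\|f_k\|_{A_p(V_k)}\le1$, and $n\in\mathbb N$, the function
\begin{equation} \label{gridfn}
  \sum_{k=1}^n\sum_{x,y\in V_k}f_k(x+y)\,\delta_{g_k+g_{k,x}+g'_{k,y}}
\end{equation}
is a finite sum $\sum_i\xi_i\ast\check\eta_i$, where $\xi_i$ and $\eta_i$ are finitely supported and $\sum_i\|\xi_i\|_{\ell^p}\|\eta_i\|_{\ell^{p'}}\le K_p$.
\end{proposition}

\begin{proof}
Write $f_k(x)=\langle\pi_k(x)u_k,v_k\rangle$, where $u_k$ and $v_k$ are unit vectors and $\pi_k$ is an isometric representation on a finite-dimensional $\ell^p$-space $X_k$. Choose unit vectors $u_k^\ast$ and $v_k^\ast$ with $\langle u_k,u_k^\ast\rangle=\langle v_k^\ast,v_k\rangle=1$. Let $X$ be the $\ell^p$-tensor product of the spaces $X_k\oplus_pX_k\oplus_pX_k$ for $k\le n$, and consider the unit vectors
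\[
  u := \bigotimes_k2^{-1/p}(u_k,v_k^\ast,0) \in X \qquad\text{and}\qquad v := \bigotimes_k2^{-1/p'}(u_k^\ast,v_k,0) \in X^\ast .
\]
On the $k$-th factor, let $U_k$ shift the three summands cyclically to the right, and let $U_{k,x}=U'_{k,x}$ act as $\pi_k(x)$ on each summand. These invertible isometries of $X$ commute, and
\begin{equation} \label{three}
  \langle U_kU_{k,x}U'_{k,y}u,v\rangle = \tfrac12f_k(x+y).
\end{equation}

Denote the elements of the grid with $k\le n$ by $(g_i)_{i\in\mathbb I}$, and the corresponding isometries by $(U_i)_{i\in\mathbb I}$. For $B\subset\mathbb I$, let $g_B := \sum_{i\in B}g_i$ and $U_B := \prod_{i\in B}U_i$; products of scalars are abbreviated likewise. Given non-zero $a_i\in\mathbb C$, set $b_i := \bar a_i|a_i|^{p-2}$ and
\[
  \xi := \sum_Ba_B\,\delta_{g_B}\otimes U_Bu \in \ell^p(\Gamma,X), \qquad
  \eta := \sum_Bb_B\,\delta_{g_B}\otimes(U_B^{-1})^\ast v \in \ell^{p'}(\Gamma,X^\ast).
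\]
As the $g_B$ are distinct, $\|\xi\|\|\eta\|=\prod_i(1+|a_i|^p)$. Let $T_i := \delta_{g_i}\otimes U_i$; these are commuting invertible elements of $\mathbb C[\Gamma]\otimes\mathcal B(X)$. The function $g\mapsto\sum_s\langle\xi(g+s),\eta(s)\rangle$, divided by $\|\xi\|\|\eta\|$, is the Riesz product
\begin{equation} \label{riesz}
  \Big\langle \prod_{i\in\mathbb I}\Big(1+\frac{a_iT_i+b_iT_i^{-1}}{1+|a_i|^p}\Big)u,\,v \Big\rangle .
\end{equation}
Expanding in the coordinates of $X$ and using H\"older's inequality, we see that (\ref{riesz}) is a sum of the required form with constant $1$. So is any finite average of such functions with coefficients of modulus $1$.

Let $|\zeta_i|=1$, and define $t\in(0,1)$ by $\frac t2=(1-t)\frac{2^{p-1}}{1+2^p}$. Independently for each $i$, let $a_i=\zeta_i$ with probability $t$, and $a_i=-2\zeta_i$ otherwise. The coefficient of $T_i^{-1}$ then has mean $0$. That of $T_i$ has mean $\rho\zeta_i$, where $\rho := \frac t2(1-2^{2-p})$ is non-zero because $p \neq 2$. The mean of (\ref{riesz}) is therefore
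\[
  \sum_B\rho^{|B|}\zeta_B\langle U_Bu,v\rangle\,\delta_{g_B}.
\]

Finally, let $z_1,z_2,z_3,w_1,\dots,w_n$ be independent and uniformly distributed among the roots of unity of a sufficiently large order. Take for $\zeta_i$ the value $z_1w_k^{-2}$ at $g_k$, the value $z_2w_k$ at $g_{k,x}$, and the value $z_3w_k$ at $g'_{k,y}$. Multiply by $\overline{z_1z_2z_3}$ and average. A set $B$ survives if and only if it contains exactly one index of each of the three kinds, all with the same $k$. By (\ref{three}), the result is $\rho^3/2$ times (\ref{gridfn}). So $K_p := 2|\rho|^{-3}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
We first choose subsets $C_k$ of binary spaces $V_k$ such that
\begin{equation} \label{Ck}
  \sup_k\|\chi_{C_k}\|_{A_p}<\infty \quad\Longleftrightarrow\quad p^\ast\in J .
\end{equation}
\begin{itemize}
\item If $J=[q,\infty)$, let $2<p_k\uparrow q$ with $p_k<q$. Theorem \ref{finite}(i) gives sets with bounded $A_q$-norms and $\|\chi_{C_k}\|_{A_{p_k}}\ge k$.
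\item If $J=(q,\infty)$ with $q>2$, it gives sets with $\sup_k\|\chi_{C_k}\|_{A_{q+1/k}}<\infty$ and $\|\chi_{C_k}\|_{A_q}\ge k$.
\item If $J=(2,\infty)$, let $C_k$ be the standard basis of $\F^k$, viewed as the diagonal matrices of rank one. The norms are bounded for each $p>2$ by Proposition \ref{rank}. The $A_2$-norm is the mean modulus of a sum of $k$ random signs, which is unbounded.
\item If $J=\emptyset$, take $C_k$ and $f_k$ from Theorem \ref{finite}(ii) with $p=k+2$ and $M=k$.
\end{itemize}

Let $G_1$ be an open subgroup of $G$ with an infinite, discrete, abelian quotient $\Gamma$. Choose a grid in $\Gamma$, and set
\begin{equation} \label{En}
  E_n := \{g_k+g_{k,x}+g'_{k,y} : k\le n,\ x,y \in V_k,\ x+y\in C_k\}, \qquad E := \bigcup_nE_n .
\end{equation}
Then
\begin{equation} \label{trace}
  \chi_E(g_k+g_{k,x}+g'_{k,y}) = \chi_{C_k}(x+y) \qquad (k \in \mathbb N,\ x,y\in V_k).
\end{equation}
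Let $C$ be the preimage of $E$ in $G_1$.

(i) $\Longrightarrow$ (ii): By (\ref{Ck}) and Proposition \ref{transfer}, the sequence $(\chi_{E_n})_n$ is bounded in $A_{p'}(\Gamma)$. By (U), $\chi_E$ is a coefficient function of an isometric representation of $\Gamma$ on an $L^p$-space $X$. Pull this representation back to $G_1$, and induce it to $G$. The result acts on the $L^p$-space $\ell^p(G/G_1,X)$, is continuous because $G_1$ is open, and has $\chi_C$ as a coefficient function.

(ii) $\Longrightarrow$ (iii) is trivial.

(iii) $\Longrightarrow$ (i): Let $\chi_C=\langle\pi(\cdot)\xi,\eta\rangle$. Lift the elements of the grid to $G_1$, keeping their names. By (\ref{trace}),
\[
  \chi_{C_k}(x+y) = \langle\pi(g'_{k,y})\xi,\ \pi(g_kg_{k,x})^\ast\eta\rangle .
\]
By Lemma \ref{fact}(i), the norms $\|\chi_{C_k}\|_{A_p}$ are bounded, so that $p^\ast\in J$.

It remains to approximate $\chi_C$. Pulling back to $G_1$ and extending by zero maps $B(\Gamma)$ into $B(G)$, so it suffices to approximate $\chi_E$. If $J\neq\emptyset$, then $\chi_E$ satisfies (\ref{dual}) for some $p$, and we are done. If $J=\emptyset$, let $f$ be the pointwise limit of the functions (\ref{gridfn}). It satisfies (\ref{dual}) for $p=4$, and $\chi_E-f$ vanishes at infinity. Both $f$ and $\chi_E - f$ thus lie in the uniform closure of $B(\Gamma)$.
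\end{proof}

Among abelian groups, Runde's positive result therefore covers all the cases there are:

\begin{corollary}
For a locally compact abelian group $G$, the following are equivalent:
\begin{items}
\item $G$ is almost connected;
\item $\R_p(G)=\R(G)$ for all $p\in(1,\infty)$;
\item $\R_p(G)=\R_q(G)$ for some $p,q\in(1,\infty)$ with $p^\ast\neq q^\ast$.
\end{items}
\end{corollary}

\begin{proof}
The representations on $\ell^p(G/H)$, for open subgroups $H$, show that $\R(G)\subset\R_p(G)$. So (i) $\Longrightarrow$ (ii) follows from \cite[Theorem 1.3]{Run1}, the idempotent theorem for almost connected groups and reflexive spaces. The implication (ii) $\Longrightarrow$ (iii) is trivial. By the structure theorem, $G$ has an open subgroup $\mathbb R^n\times K$ with $K$ compact. If (i) fails, this subgroup has infinite index, and (iii) fails by Theorem \ref{main}.
\end{proof}

\begin{remark}
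The matrix $(\chi_E(s-t))_{s,t \in \Gamma}$ is a Schur multiplier of $\mathcal B(\ell^p(\Gamma))$ if and only if $p^\ast\in J$. Sufficiency follows from (ii), because operators on $\ell^p$ keep their norm on $L^p$-valued sequences. Conversely, if the matrix is a Schur multiplier of norm $K$, then (\ref{trace}) yields $|\langle\tau,\chi_{C_k}\rangle|\le\|\chi_{C_k}\tau\|_{\PM_p}\le K\|\tau\|_{\PM_p}$ for every measure $\tau$ on $V_k$. Thus the idempotent Schur multipliers of $\mathcal B(\ell^p)$ also determine $p^\ast$.
\end{remark}

\section{Applications to Fig\`a-Talamanca--Herz algebras}

\subsection{Bounded approximate identities in ideals}

For a closed subset $F$ of $G$, let $I_p(F)$ be the ideal of those functions in $A_p(G)$ that vanish on $F$. Let $G$ be amenable. By \cite[Theorems 2.3 and 4.3]{FKLS}, $I_p(F)$ has a bounded approximate identity whenever $F\in\R(G_d)$, and for $p=2$ only then.

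\begin{theorem} \label{bai}
Let $G$ be an amenable locally compact group with an infinite abelian subgroup, and let $J$ be a half-line. Then there is a countable closed set $F\subset G$ such that the following are equivalent for $p\in(1,\infty)$:
\begin{items}
\item $p^\ast\in J$;
\item $I_p(F)$ has a bounded approximate identity.
\end{items}
\end{theorem}

We use two facts from \cite{Her2}. First, for amenable $G$, the algebra $A_p(G)$ has an approximate identity of compactly supported functions of norm at most $1$. Secondly, points --- and hence, by regularity, finite sets --- are sets of synthesis for $A_p(G)$. The second fact has the following consequence:
\begin{enumerate}
\item[(S)] If $f\in A_p(G)$ vanishes on a finite set $D$, and $(w_\alpha)_\alpha$ is a bounded net in $A_p(G)$ whose supports shrink to $D$, then $fw_\alpha\to0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \emph{\ref{bai}}]
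Let $\Gamma$ be an infinite, closed, abelian subgroup of $G$, and let $C_k\subset V_k$ satisfy (\ref{Ck}). If $\Gamma$ is discrete, choose any grid in it. Otherwise, $\Gamma$ contains $\mathbb R$ or an infinite compact group. In the latter case it contains an infinite compact metrizable group, because every infinite abelian group has a countably infinite quotient. We can then choose the grid from a sequence of distinct points converging to the identity $e$. Define $E_n$ and $E$ by (\ref{En}), and set $F := E\cup\{e\}$. In both cases, $F$ has no accumulation point in $G$ except possibly $e$, and (\ref{trace}) holds with $F$ in place of $E$.

(ii) $\Longrightarrow$ (i): A bounded approximate identity of $I_p(F)$ converges pointwise to $1-\chi_F$. By (U), (\ref{trace}), and Lemma \ref{fact}(i), the norms $\|1-\chi_{C_k}\|_{A_p}$ are bounded. Hence, $p^\ast\in J$.

(i) $\Longrightarrow$ (ii): Let $\Phi\subset I_p(F)$ be finite, and let $\epsilon>0$. Choose a compactly supported $a \in A_p(G)$ with $\|a\|\le1$ and $\|f-af\|<\epsilon$ for $f\in\Phi$.

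Write $|\cdot|$ for left Haar measure. Given a compact neighborhood $U$ of $e$, choose another one, $U'\subset U$, with $|U'U|\le2|U|$. Then $v := |U|^{-1}\chi_{U'U}\ast\check\chi_U$ equals $1$ on $U'$ and has norm at most $2$. By (S), we can take $U$ so small that $\|vf\|<\epsilon$ for $f\in\Phi$. The function $a(1-v)$ has compact support and vanishes near $e$, so it vanishes on $F\setminus E_n$ for some $n$.

By Proposition \ref{transfer}, we have $\chi_{E_n}=\sum_i\xi_i\ast\check\eta_i$ on $\Gamma_d$. Here the sum and the supports are finite, and $\sum_i\|\xi_i\|\|\eta_i\|\le K$ with $K$ independent of $n$. Let $D$ be the finite set of all $st^{-1}$, where $s$ and $t$ run through these supports. For a compact neighborhood $W$ of $e$, set
\[
  w_W := \frac1{|W|}\sum_i\Big(\sum_s\xi_i(s)\chi_{sW}\Big)\ast\Big(\sum_t\eta_i(t)\chi_{tW}\Big)^\vee ,
\]
so that $w_W(x)=\sum_{i,s,t}\xi_i(s)\eta_i(t)\,|sW\cap xtW|/|W|$. For small $W$, we have $\|w_W\|\le K$ and $w_W=\chi_{E_n}$ on $D$, and the supports shrink to $D \supset E_n$ as $W$ shrinks to $e$. Fix such a neighborhood $W_1$. For $f\in\Phi$, the function $fw_{W_1}$ vanishes on $D$. By (S), there is a second one, $W_2$, such that $w := w_{W_1}w_{W_2}$ satisfies $\|fw\|<\epsilon$ for $f\in\Phi$.

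As $w=1$ on $E_n$, the function $u := a(1-v)(1-w)$ lies in $I_p(F)$. Its norm is at most $3(1+K^2)$, and
\[
  \|f-uf\| \le \|f-af\|+\|avf\|+\|a(1-v)wf\| < 5\epsilon \qquad (f\in\Phi). \qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{bai} applies to every non-discrete amenable group. Indeed, a non-discrete locally compact group has a non-trivial one-parameter subgroup or an infinite compact subgroup, and an infinite compact group has an infinite abelian subgroup (\cite{Zel}).
\end{remark}

\subsection{Automorphisms}

By \cite{Coh2}, a permutation of a discrete abelian group $\Gamma$ induces an automorphism of $A(\Gamma)$ if and only if it is piecewise affine. For $p \neq 2$, the answer again depends on the exponent.

\begin{theorem} \label{auto}
Let $\Gamma$ be an infinite, discrete, abelian group, and let $J$ be a half-line. Then there is a permutation $\sigma$ of $\Gamma$ with $\sigma^2=\id$ such that the following are equivalent for $p\in(1,\infty)$:
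\begin{items}
\item $p^\ast\in J$;
\item $f\mapsto f\circ\sigma$ is an automorphism of $A_p(\Gamma)$.
\end{items}
\end{theorem}

\begin{proof}
Let the $C_k$ satisfy (\ref{Ck}). Choose a grid together with one further element $g$, so that distinct finite subfamilies of the enlarged family have distinct sums. Define $E$ by (\ref{En}). Let $\sigma$ exchange $x$ and $x+g$ for each $x\in E$ and fix all other points.

(i) $\Longrightarrow$ (ii): The sequence $(\chi_{E_n})_n$ is bounded in $A_p(\Gamma)$, and the finitely supported functions are dense. Hence, $\chi_E$ and its translates are multipliers of $A_p(\Gamma)$. The claim follows from
\[
  f\circ\sigma = f+\chi_E\cdot(f(\cdot+g)-f)+\chi_{E+g}\cdot(f(\cdot-g)-f).
\]

(ii) $\Longrightarrow$ (i): By the closed graph theorem, the automorphism is bounded. Let $\gamma$ be a character of $\Gamma$ with $\gamma(g)\neq1$, and let $(a_\alpha)_\alpha$ be a bounded approximate identity of $A_p(\Gamma)$. The bounded net $\bar\gamma\cdot((\gamma a_\alpha)\circ\sigma)-a_\alpha$ converges pointwise to
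\[
  (\gamma(g)-1)\chi_E+(\overline{\gamma(g)}-1)\chi_{E+g}.
\]
The second term vanishes at all points $g_k+g_{k,x}+g'_{k,y}$. By (U), (\ref{trace}), and Lemma \ref{fact}(i), the norms $\|\chi_{C_k}\|_{A_p}$ are bounded, so that $p^\ast\in J$.
\end{proof}

\end{document}
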